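\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\rH}{\mathrm H}
\newcommand{\Kbar}{\overline K}
\newcommand{\an}{\mathrm{an}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\br}{br}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
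\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Optimal local constancy of pro-algebraic Kummer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Kim--Tamagawa and Betts, the $\bQ_\ell$-pro-unipotent Kummer map of a smooth variety over a finite extension of $\bQ_p$ is locally constant (modulo $\rH^1_e$ if $\ell=p$). We remove the hypotheses of unipotence and smoothness, and find the best possible radius of constancy. The unipotent fundamental group is replaced by the completion relative to all arithmetic local systems of rank at most $n$ at once, with no de Rham condition. If $\GL_n(\bQ_\ell)$ has no $p$-torsion, the Kummer map is constant on whole open polydiscs. Otherwise the optimal radius is $p^{-\kappa-1/(p-1)}$, where $p^\kappa$ is the largest $p$-power order of an element of $\GL_n(\bQ_\ell)$. The main step is a rigidity theorem for arbitrary $\bQ_p$-local systems on a disc.
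\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $K$ of $\bQ_p$, a geometrically connected variety $Y/K$ with a basepoint $x_0\in Y(K)$, and a prime $\ell$. Let $\cT$ be a $G_K$-stable Tannakian subcategory of the category of $\bQ_\ell$-local systems on $Y_{\Kbar}$. It has a fundamental groupoid $\Pi(-,-)$, and $G_K$ acts on $\Pi(x,y)$ for $x,y\in Y(K)$. Write $\Pi=\Pi(x_0,x_0)$, and put
\[
\sR_\ell=\bQ_\ell\quad(\ell\neq p),\qquad \sR_p=\sB_e=\sB_{\mathrm{cris}}^{\varphi=1}.
\]
Sending $y$ to the class of the torsor $\Pi(x_0,y)$ defines the \emph{Kummer map}
\[
j\colon Y(K)\to\rH^1(G_K,\Pi(\sR_\ell)).
\]
Thus $j(x)=j(y)$ if and only if $\Pi(x,y)(\sR_\ell)$ has a $G_K$-fixed point. (We put no continuity condition on cocycles. This does not affect whether two given cocycles are cohomologous.) For $\ell=p$, extending scalars from $\bQ_p$ to $\sB_e$ is what is called working \emph{modulo $\rH^1_e$} in \cite{betts}.

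The following is due to Kim--Tamagawa \cite{kt} for curves and $\ell\ne p$, and to Betts in general. For curves and $\ell\ne p$ the map is computed explicitly in \cite{bd}.

\begin{thm*}[{\cite[Theorems 1.1 and 1.2]{betts}}]
If $Y$ is smooth and $\cT$ is the category of unipotent local systems, then $j$ is locally constant.
\end{thm*}

Kummer maps for larger categories $\cT$ occur in the Chabauty--Kim method for relative completions \cite{cz}, and they are the subject of this paper. Call a local system on $Y_{\Kbar}$ \emph{arithmetic} if it is a subquotient of one defined over a finite extension of $K$. For $n\geq0$, let $\cT_n$ be the smallest full subcategory which contains $\bQ_\ell$ and all arithmetic local systems of rank $\leq n$, and which is closed under tensor products, subquotients and extensions. It is Tannakian and $G_K$-stable. Denote its groupoid by $\Pi_n$ and its Kummer map by $j_{\ell,n}$.

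The group $\Pi_0$ is the pro-unipotent fundamental group. The group $\Pi_n$ surjects onto the completion relative to any geometrically semisimple local system of rank $\leq n$ on $Y$.

Let $\kappa=\kappa_\ell(n)$ be the largest integer such that $\GL_n(\bQ_\ell)$ has an element of order $p^\kappa$, and put
\[
r_\ell(n)=\begin{cases}1&\text{if }\kappa=0,\\ p^{-\kappa-1/(p-1)}&\text{if }\kappa\geq1.\end{cases}
\]
For example, $\kappa_p(n)=0$ if $n<p-1$, and otherwise $\kappa_p(n)$ is determined by $p^{\kappa-1}(p-1)\leq n<p^\kappa(p-1)$. Here is the main result.

\begin{thm}\label{thm:main}
Let $Y/K$ be a geometrically connected variety, possibly singular, let $\ell$ be any prime, and let $n\geq0$.
\begin{enumerate}
\item The map $j_{\ell,n}$ is locally constant. In fact, each $x\in Y(K)$ has an open neighbourhood $V\subseteq Y^\an$ such that, for every finite extension $L/K$, the map $j_{\ell,n}$ of $Y_L$ is constant on $V(L)$.
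\item Let $f$ be a morphism from an open unit polydisc over $K$ to $Y^\an$. If $x,y$ are $K$-points of the polydisc with $|x-y|<r_\ell(n)$, then $j_{\ell,n}(f(x))=j_{\ell,n}(f(y))$.
\item The radius in (2) is optimal for all $\ell$, $p$ and $n$: if $\kappa\geq1$, $\mu_{p^\kappa}\subset K$ and $Y=\bG_m$, then there is a $y\in K^\times$ with $|y-1|=r_\ell(n)$ and $j_{\ell,n}(y)\neq j_{\ell,n}(1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The theorem quoted above is the case where $n=0$ and $Y$ is smooth. Some bound on the rank is needed: for $\bG_m$, the Kummer map of $\bigcup_n\cT_n$ determines the class of a point in $\varprojlim_aK^\times/K^{\times p^a}$, so it is not locally constant. Betts also shows that the unipotent Kummer map lands in $\rH^1_g$. This does not extend to all $\Pi_n$, as the torsor used in (3) stays non-trivial over $\sB_{\mathrm{dR}}$.
\end{rmk}

For a single local system we get the following congruence statement.

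\begin{cor}\label{cor:congruence}
Let $\mathcal Y$ be a smooth $\cO_K$-scheme and $\bL$ any $\bQ_\ell$-local system of rank $n$ on its generic fibre. Suppose that $x,y\in\mathcal Y(\cO_K)$ agree modulo some $c\in\cO_K$ with $|c|<r_\ell(n)$. Then there is a $G_K$-equivariant isomorphism $\sR_\ell\otimes\bL_{\bar x}\cong\sR_\ell\otimes\bL_{\bar y}$. In particular, if $\ell=p>n+1$, then the $(\varphi,N,G_K)$-module $\mathsf D_{\mathrm{pst}}(\bL_{\bar y})$ depends only on the reduction of $y$.
\end{cor}

Theorem \ref{thm:main} comes from an analytic statement about discs over the completion $C$ of $\Kbar$. Let $\cR_\ell$ be the pro-\'etale sheaf $\bQ_\ell$ if $\ell\neq p$, and the period sheaf $\bB_e$ (see \S\ref{ss:periods}) if $\ell=p$. Say that a local system $\bL$ is \emph{$e$-constant} on a closed disc if $\cR_\ell\otimes\bL$ is a free $\cR_\ell$-module on it. Say that it is $e$-constant on an open disc if it is so on every closed subdisc. Arithmetic local systems on the unit disc are defined as for varieties.

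\begin{thm}\label{thm:disc}
Consider $\bQ_\ell$-local systems on the open unit disc $D^\circ$ over $C$.
\begin{enumerate}
\item Every arithmetic local system is $e$-constant on some subdisc. If $\ell\neq p$, so is every local system.
\item A local system of rank $\leq n$ which is $e$-constant on some subdisc is $e$-constant on every open subdisc of radius $r_\ell(n)$.
\item The class of local systems which are $e$-constant on $D^\circ$ is closed under tensor products, subquotients and extensions.
\end{enumerate}
\end{thm}

So for $\ell=p$, local constancy either fails everywhere or holds everywhere with the radius $r_p(n)$. The first case does occur (Example \ref{ex:irregular}).

\begin{rmk}
Beyond the unipotent case, local constancy has been studied for one local system at a time. Kisin \cite{kisin} treats $\ell\neq p$. Shimizu \cite{shimizu} treats de Rham local systems on smooth spaces, on a neighbourhood small enough to trivialise the associated connection; this is the input used in \cite{betts}. On a smooth algebraic variety, Petrov \cite{petrov} relates arbitrary $\bQ_p$-local systems to de Rham ones. The recent monodromy theorems of Diao--Moon--Yao \cite{dmy} and Du \cite{du} make a de Rham local system semistable on a suitable cover. The neighbourhoods and covers in these results depend on the local system, whereas Theorem \ref{thm:main} needs one neighbourhood for all of $\cT_n$.

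Uniform splitting radii for finite coverings of a disc go back to Dwork--Robba \cite{dr} and L\"utkebohmert \cite{lut}. The case $\ell\neq p$ of Theorem \ref{thm:disc} is a refinement of their results. Our main contribution is the case $\ell=p$.
\end{rmk}

\subsubsection*{Proof of the theorem on discs}
For $\ell=p$ we first attach to $\bL$ a connection in the direction of the disc, with coefficients in a period ring and a pole along $t=0$. This uses the Tate--Sen method, as in \cite{ab}. We then remove the pole by changing the lattice. For de Rham local systems such a lattice is provided by Berger's construction \cite{berger} and its relative forms \cite{dmy,du}. We show that one exists for every arithmetic local system, by a weight argument related to the nilpotence of the Higgs field in \cite{lz}. Taylor's formula then gives $e$-constancy on small discs.

To find the radius we work at the Gauss point, following Dwork's transfer principle. There the new lattice defines a bundle on the Fargues--Fontaine curve, whose Harder--Narasimhan graded pieces give Galois representations over \emph{unramified} extensions of $\bQ_p$. Their monodromy on the generic disc is finite by an analogue of Sen's theorem \cite{sen}. A similar use of slopes and Sen's theorem appears in the proofs of the $p$-adic monodromy theorem in \cite{colmez,ff}. Finally we bound the ramification of a finite group in terms of a representation, in the spirit of Brumer--Kramer \cite{bk}. Neither a comparison theorem nor a $p$-adic monodromy theorem is used.

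\subsection{Notation}\label{ss:notation}
We normalise $|p|=p^{-1}$ and $v(p)=1$. Rigid spaces are viewed as adic spaces, and radii of discs lie in $p^\bQ$. Local systems have finite rank and admit a $\bZ_\ell$-lattice.

Let $X=\Spa C\langle T^{\pm1}\rangle$ be the unit circle. If $c\in\Kbar$ and $0<|c|<1$, then $T\mapsto c(T-1)$ identifies $X$ with a subdomain of $D^\circ$ which contains the open disc of radius $|c|$ about $0$. This multiplies radii by $|c|$, which may be taken as close to $1$ as we like. We call this \emph{rescaling}, and use it to reduce Theorem \ref{thm:disc} to statements about discs inside $X$.

Fix an algebraically closed, spherically complete extension $\Omega$ of $C$, and a unit $\tau\in\cO_\Omega$ whose residue is transcendental over the residue field of $C$. The \emph{generic disc} is $\Delta=\{|T-\tau|<1\}\subset X_\Omega$. Let $F$ be the completion of $C(T)$ for the Gauss norm. On $\Delta$, the absolute value of a polynomial in $C[T]$ is everywhere equal to its Gauss norm. So the projection $\Delta\to X$ factors through $\Spa F=\Spa(F,\cO_F)$.

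\section{Coverings of the generic disc}

The radius $r_\ell(n)$ comes from the following statement, which we prove in this section.

\begin{prop}\label{prop:generic}
Let $\Lambda=\bQ_\ell$ if $\ell\neq p$, and let $\Lambda$ be a finite unramified extension of $\bQ_p$ if $\ell=p$. Let $\bV$ be the local system on $\Delta$ defined by a continuous homomorphism $G_F\to\GL_n(\Lambda)$. If $\ell=p$, assume that $\bV$ is trivial on some disc about $\tau$. Then $\bV$ is trivial on $\{|T-\tau|<r_\ell(n)\}$.
\end{prop}

We may assume $n\geq1$. In both cases $\kappa$ is then the largest integer with $[\Lambda(\mu_{p^\kappa}):\Lambda]\leq n$.

\begin{lem}\label{lem:discs}
The pullback to $\Delta$ of a finite extension of $F$ is a disjoint union of open unit discs.
\end{lem}
\begin{proof}
The extension spreads out to a finite \'etale covering $Z\to X'$, where $X'$ is the complement in $X$ of finitely many residue discs. By the Grauert--Remmert finiteness theorem \cite[\S6.4]{bgr}, the power-bounded functions define a formal model of $Z$ which is finite over that of $X'$ and has reduced special fibre. After shrinking $X'$, this model is smooth. Over $\Omega$, the preimage of $\Delta$ is then the union of the formal fibres at finitely many smooth closed points. Each of these is an open unit disc.
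\end{proof}

\subsection{Finite groups acting on a disc}
Let a finite group $H$ act freely on the open unit disc $\bD$ over $\Omega$, with coordinate $z$. Automorphisms of $\bD$ are isometries, and a function on $\bD$ without zeros has constant valuation. So for $\sigma\neq1$ the number
\[
i(\sigma)=v(\sigma^*z-z)>0
\]
is well defined, and we put $i(1)=\infty$. The sets $H_x=\{\sigma:i(\sigma)>x\}$ are normal subgroups. For $S\subseteq H\setminus\{1\}$ put $\mu(S)=\sum_{\sigma\in S}i(\sigma)$.

The function $w_H=\prod_\sigma\sigma^*z$ has Weierstrass degree $|H|$, so it identifies $\bD/H$ with an open unit disc. In particular every subquotient of $H$ again acts freely on a disc. For $H'\leq H$, call the constant valuation of $dw_H/dw_{H'}$ the \emph{different} of $\bD/H'\to\bD/H$. It does not depend on coordinates, and evaluation at $z=0$ shows that it equals $\mu(H\setminus H')$. The coefficient of $w_{H'}^{[H:H']}$ in $w_H$ is a unit, so
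\begin{equation}\label{eq:different}
\mu(H\setminus H')\leq v([H:H']).
\end{equation}
Apply this to groups of prime order, and use $i(\sigma^m)\geq i(\sigma)$. We find that $H$ is a $p$-group and that $i(\sigma)\leq1/(p-1)$ for all $\sigma\neq1$. The operator $\sigma^*-1$ raises valuations on $\cO_\Omega[\![z]\!]$ by at least $i(\sigma)$. The binomial expansion of $\sigma^p-1$ therefore gives, for $\sigma\neq1$,
\begin{equation}\label{eq:power}
i(\sigma^p)\geq\min(1+i(\sigma),\,p\,i(\sigma))=p\,i(\sigma).
\end{equation}

Put $\phi_H(x)=\sum_{\sigma\in H}\min(x,i(\sigma))$. If $a\in\bD(\Omega)$ has maximal valuation in its orbit, then $v(\sigma a)=\min(v(a),i(\sigma))$, so $v(w_H(a))=\phi_H(v(a))$. Hence the preimage of $\{v(w_H)>\phi_H(x)\}$ is the union of the translates of $\{v(z)>x\}$, and
\begin{equation}\label{eq:monodromy}
\text{the monodromy group of $\bD\to\bD/H$ over $\{v(w_H)>\phi_H(x)\}$ is $H_x$.}
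\end{equation}
For $H\neq1$, the covering therefore splits over $\{v(w_H)>u\}$ exactly when $u$ is at least the \emph{break}
\[
\br(H)=\max_{\sigma\neq1}i(\sigma)+\mu(H\setminus\{1\}).
\]

\begin{lem}\label{lem:roquette}
Let $a\geq1$. Suppose that $H$ is cyclic of order $p^a$, or that $p=2$ and $H$ is dihedral, semidihedral or generalised quaternion of order $2^{a+1}$. Then $\br(H)\leq a+1/(p-1)$.
\end{lem}
\begin{proof}
The cyclic case follows from \eqref{eq:different}. For the others, let $p=2$. We first show that if $Z$ is cyclic of order $4$, with quotient $\bar Z$ of order $2$, then
\begin{equation}\label{eq:four}
\br(Z)\leq u+1,\qquad\text{where }u=\max(\br(\bar Z),1).
\end{equation}
Line bundles on $\bD/Z$ are trivial because $\Omega$ is spherically complete \cite{lazard}. So the covering is given by a fourth root of a unit $f=1+a_1w+a_2w^2+\cdots\in\cO_\Omega[\![w]\!]$, where $w=w_Z$. The binomial series for $(1+y)^{1/2}$ and $(1+y)^{1/4}$ converge exactly for $v(y)>2$ and $v(y)>3$ respectively. On $\{v(w)>u\}$ the function $f$ is a square, and so is $f/(1+a_1w)$ since $2u\geq2$. Hence $1+a_1w$ is a square there, which forces $v(a_1)+u\geq2$. On $\{v(w)>u+1\}$ we then have $v(f-1)>3$, proving \eqref{eq:four}.

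Now we use induction on $a$. If $a=1$, then $H$ is the Klein group. The covering is a fibre product of two double coverings, so $\br(H)\leq2$.

If $a\geq2$, the centre of $H$ is $\{1,c\}$, and $\bar H=H/\langle c\rangle$ is dihedral of order $2^a$. Every non-trivial normal subgroup contains $c$, so $i$ attains its maximum on $H\setminus\{1\}$ at $c$. Choose a cyclic subgroup $Z\ni c$ of order $4$, and let $\delta\leq a-1$ be the different of $\bD/Z\to\bD/H$. By the definition of the break,
\[
\br(H)=\br(Z)+\delta\qquad\text{and}\qquad\br(\bar H)\geq\br(\bar Z)+\delta.
\]
So \eqref{eq:four} gives $\br(H)\leq\max(\br(\bar H)+1,\,2+\delta)\leq a+1$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $W$ be a representation of $H$ of dimension $\leq n$ over $\Lambda$. Then the associated local system on $\bD/H$ is trivial on $\{|w_H|<r_\ell(n)\}$.
\end{lem}
\begin{proof}
We may assume that $W$ is irreducible and non-trivial. Choose a minimal subgroup $H'$, of index $p^b$ say, such that $W$ is induced from a representation $W'$ of $H'$. Let $Q\neq1$ be the image of $H'$ in $\GL(W')$. As in Roquette's theorem \cite{roquette}, Clifford theory shows that $W'$ is isotypic for each normal subgroup of $Q$, so all abelian normal subgroups of $Q$ are cyclic. By \cite[Theorem 5.4.10]{gorenstein}, $Q$ is one of the groups in Lemma \ref{lem:roquette}. Its exponent is $p^a$ with $a\geq1$, and
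\[
n\geq p^b\dim W'\geq p^b[\Lambda(\mu_{p^a}):\Lambda]\geq[\Lambda(\mu_{p^{a+b}}):\Lambda].
\]
Thus $1\leq a+b\leq\kappa$.

Choose $x$ with $\phi_{H'}(x)=\br(Q)$. By \eqref{eq:monodromy}, the group $H'_x=H'\cap H_x$ acts trivially on $W'$. So the induced representation $W$ has a non-zero $H_x$-invariant vector. As $H_x$ is normal, it acts trivially on $W$. Finally,
\[
\phi_H(x)\leq\phi_{H'}(x)+\mu(H\setminus H')\leq a+\tfrac1{p-1}+b\leq\kappa+\tfrac1{p-1},
\]
and we conclude by \eqref{eq:monodromy}.
\end{proof}

\subsection{Finiteness of monodromy}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $G\subset\GL_n(\Lambda)$ be the monodromy group of $\bV$ on $\Delta$. It is compact. By Lemma \ref{lem:discs}, each of its finite continuous quotients acts freely on a disc with quotient $\Delta$. We choose the origins of these discs above $\tau$. In particular $G$ is pro-$p$, and by Lemma \ref{lem:finite} it is enough to prove that $G$ is finite. For $\ell\neq p$ this is clear.

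Let $\ell=p$, and suppose that $G$ has dimension $g\geq1$. Choose an open normal uniform subgroup $G_0$ and put $G_j=G_0^{p^j}$. Let $d_j>0$ be the different of the layer with group $G_j/G_{j+1}$. If $\bV$ is trivial on $\{v(T-\tau)>u\}$, then
\[
d_0+\dots+d_{J-1}\leq\br(G/G_J)\leq u\qquad\text{for all }J\geq1.
\]
We reach a contradiction by bounding the $d_j$ from below.

For $1\leq h\leq j$, the group $H=G_j/G_{j+h+1}$ is isomorphic to $(\bZ/p^{h+1})^g$ \cite[Chapter 4]{ddms}. For its action on the corresponding disc we have $d_{j+m}=\mu(p^mH\setminus p^{m+1}H)$ for $0\leq m\leq h$. Given a homomorphism $\chi\colon H\to\bZ/p^{h+1}$, let $S_m(\chi)$ be the set of $\sigma$ such that $\chi(\sigma)$ has valuation exactly $m$. We claim that
\begin{equation}\label{eq:layers}
\mu(S_h(\chi))\geq\mu(S_{h-1}(\chi)).
\end{equation}
This is trivial if $S_{h-1}(\chi)$ is empty. Otherwise $\chi^{-1}(p^{h-1}\bZ/p^{h+1})/\ker\chi$ is cyclic of order $p^2$, with generator $\sigma$ say. The two sides of \eqref{eq:layers} are the differents of its two layers. Computed on $\bD/\ker\chi$, they are $(p-1)i(\sigma^p)$ and $(p^2-p)i(\sigma)$. So the claim follows from \eqref{eq:power}.

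Now average \eqref{eq:layers} over all $\chi$. If $m\leq m'\leq h$, an element of $p^mH\setminus p^{m+1}H$ lies in $S_{m'}(\chi)$ for a proportion $(1-1/p)p^{m-m'}$ of the $\chi$. Hence $\sum_{m\leq h}p^{m-h}d_{j+m}\geq\sum_{m<h}p^{m-h+1}d_{j+m}$, so
\[
d_{j+h}\geq(p-1)\sum_{m<h}p^{m-h}d_{j+m}\geq(1-p^{-h})\min_{m<h}d_{j+m}.
\]
For $J\geq2$ take $h=\lfloor J/2\rfloor$ and $j=J-h$. By induction on $J$, every $d_J$ is at least
\[
\min(d_0,d_1)\prod_{J'\geq2}\bigl(1-p^{-\lfloor J'/2\rfloor}\bigr)>0.\qedhere
\]
\end{proof}

\section{$\bQ_\ell$-local systems on discs for $\ell\neq p$}

\begin{proof}[Proof of Theorem \ref{thm:disc} for $\ell\neq p$]
For (1) and (2), it suffices after rescaling to show that a local system of rank $\leq n$ on $X$ is trivial on every open disc in $X$ of radius $r=r_\ell(n)$. Choose a lattice in it, and let $Z\to X$ be the finite \'etale covering given by this lattice modulo a power of $\ell$. By Proposition \ref{prop:generic}, $Z$ splits over $\{|T-\tau|<r\}$.

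The free $\cO(X)$-module $\cO(Z)$ has a connection. Let $W_k$ be the matrix of $\frac1{k!}(d/dT)^k$ on a basis. The Taylor solution $\sum_kW_k(x)(T-x)^k$ converges for $|T-x|<r$ when $x=\tau$. Since $|W_k(x)|\leq|W_k(\tau)|$, it does so for every $x\in X(C)$. So over $\{|T-x|<r\}$ the horizontal sections form a reduced $C$-algebra whose dimension is the degree of $Z\to X$. Its idempotents split the covering.

In (3), only extensions need comment. An extension of trivial local systems has pro-$\ell$ monodromy, and a closed disc over $C$ has no non-trivial connected Galois covering of degree prime to $p$ \cite[Theorem 6.3.2]{berkovich}.
\end{proof}

\section{The connection attached to a $\bQ_p$-local system}

In this section and the next, $\ell=p$.

\subsection{Period rings}\label{ss:periods}
We recall some standard material from \cite{ff}, \cite{kl} and \cite[Chapter II]{fs}. Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $C$. For $0<\rho<1$ and a bounded sequence $f_i\in R^\flat$, put
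\[
\Bigl|\sum_{i\gg-\infty}[f_i]p^i\Bigr|_\rho=\sup_i|f_i|\rho^i.
\]
For an interval $J=[\rho_1,\rho_2]$, let $\bB_J(S)$ be the completion of the ring of such sums for $|\cdot|=\max(|\cdot|_{\rho_1},|\cdot|_{\rho_2})$.

Fix $\rho_0=p^{-2/3}$ and $I=[\rho_0^p,\rho_0]$, and write $\bB=\bB_I$ and $B=\bB(C)$. Let $t\in B$ be Fontaine's period. With this choice of $I$, multiplication by $t$ on $\bB(S)$ is a closed embedding with cokernel $\theta\colon\bB(S)\to R$, and $t$ is invertible at the two ends of $I$. For $w\in R^{\flat\circ}$, Witt vector arithmetic gives
\begin{equation}\label{eq:teich}
\bigl|[w]-1-[w-1]\bigr|\leq\rho_0,\qquad\bigl|[w]-1\bigr|\leq\sup_{i\geq0}\rho_0^i|w-1|^{1/p^i}.
\end{equation}

A vector bundle on the Fargues--Fontaine curve $\FF_S$ is a finite projective $\bB(S)$-module with a \emph{gluing}, that is, a Frobenius-semilinear isomorphism between its restrictions to the two ends of $I$. The sheaf $\bB_e$ consists of the sections of $\bB[1/t]$ which respect the gluing, and $\bB_e(C)=\sB_e$.

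By a \emph{bundle over} an adic space $Z$ over $C$ we mean a compatible family of vector bundles on $\FF_S$ for all $S\to Z$. It is \emph{constant} if it is a sum of the standard bundles $\cO(\lambda)$, $\lambda\in\bQ$. Over an algebraically closed field every bundle is constant. We use the following two facts.
\begin{itemize}
\item Bundles satisfy v-descent \cite[Proposition II.2.1]{fs}. So if $\wt Z\to Z$ is an affinoid perfectoid torsor under a profinite group, a bundle over $Z$ is a vector bundle on $\FF_{\wt Z}$ with a continuous semilinear action.
\item A bundle with constant Harder--Narasimhan polygon has a unique filtration which induces the Harder--Narasimhan filtration at each point. Its graded pieces are pro-\'etale locally of the form $\cO(\lambda)^a$ \cite[Theorem II.2.19]{fs}. The automorphism sheaf of $\cO(\lambda)^a$ is the locally profinite group $\GL_a(D_\lambda)$, where $D_\lambda$ is a central division algebra over $\bQ_p$ whose degree is the rank of $\cO(\lambda)$.
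\end{itemize}

Let $\wt X=\Spa C\langle T^{\pm1/p^\infty}\rangle$. It is a torsor over $X$ under $\Gamma=\bZ_p(1)$, with $\gamma(T^\flat)=\epsilon_\gamma T^\flat$. Fix the generator $\gamma_0$ with $t=\log[\epsilon_{\gamma_0}]$. Put
\[
U=[T^\flat],\qquad U_m=U^{1/p^m},\qquad q_{\gamma,m}=[\epsilon_\gamma^{1/p^m}],
\]
so that $\gamma U_m=q_{\gamma,m}U_m$. The ring $\wt A=\bB(\wt X)$ has the orthonormal $B$-basis $(U^a)_{a\in\bZ[1/p]}$. Let $A_m=B\langle U_m^{\pm1}\rangle$, and let $A_m'$ be the closed span of the remaining monomials. Thus $\wt A=A_m\oplus A'_m$ as $A_m$-modules. We norm a finite projective module by writing it as a summand of a free module.

By Amice's theorem \cite{amice}, a vector $v$ in a Banach representation of $\Gamma$ is locally analytic if and only if $|(\gamma-1)^kv|$ decays exponentially in $k$, for one or equivalently every $\gamma\neq1$. On such vectors put $\nabla v=\frac d{dc}\gamma_0^cv|_{c=0}$. For example, $\nabla U^a=atU^a$.

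\subsection{Decompletion}
For a local system $\bL$ on $X$, let $\wt M=(\bB\otimes\bL)(\wt X)$. It is a finite projective $\wt A$-module with a gluing and a continuous action of $\Gamma$.

\begin{prop}\label{prop:decompletion}
For $m\gg0$ there are $\Gamma$-stable finite projective $A_m$-submodules $M_m\subset\wt M$ with $\wt M=\wt A\otimes_{A_m}M_m$ and $M_{m+1}=A_{m+1}M_m$, whose union is the set of locally analytic vectors. Their formation is compatible with any given morphism, tensor product or exact sequence once $m$ is large. If $\bL$ is defined over $K$, then $M_m$ is $G_K$-stable.
\end{prop}

Here $G_K$ acts on $\wt X$ fixing all the $T^{1/p^m}$.

\begin{proof}
Write $\wt M=Q\wt A^d$ with $Q$ an idempotent matrix. For $\gamma\in\Gamma$, define a semilinear operator $g$ on $\wt A^d$ as follows. On $\wt M$ it is $\gamma$. On $\ker Q$ it is the coordinatewise action of $\gamma$ followed by $1-Q$. Then $g$ commutes with $Q$, and its matrix $W$ tends to $1$ as $\gamma\to1$. Fix $\gamma\neq1$ with $|W-1|\leq\rho_0$.

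The numbers $\beta_m=|\epsilon_\gamma-1|^{1/p^m}$ increase strictly to $1$. Fix $m_0$ with $\beta_{m_0}>\rho_0$. For $m\geq m_0$, \eqref{eq:teich} shows that $\gamma-1$ has norm $\leq\beta_m$ on $A_m$, and that it is invertible on $A'_m$ with inverse of norm $\leq\beta_{m+1}^{-1}$.

Write $W=1+W_0+W'$, where $W_0$ has entries in $A_{m_0}$ and $W'$ in $A'_{m_0}$. Put $S=-(\gamma-1)^{-1}W'$. Changing basis by $1+S$ replaces $W$ by
\[
(1+S)^{-1}W\gamma(1+S)=1+W_0+(1+S)^{-1}\bigl((W-1)\gamma(S)-SW_0\bigr).
\]
The last term has norm at most $(\rho_0/\beta_{m_0+1})|W'|$. Iterating and passing to the limit, we obtain a basis in which $W$ has entries in $A_{m_0}$ and $|W-1|\leq\rho_0$.

In this basis, for $m\geq m_0$, the operator $g-1$ preserves $A_m^d$ and $(A'_m)^d$. It multiplies norms by at most $\beta_m$ on the first and by at least $\beta_{m+1}$ on the second. So $A_m^d$ is the set of $v$ with $|(g-1)^kv|=O(\beta_m^k)$, and hence is preserved by $Q$. The modules
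\[
M_m=QA_m^d=\{v\in\wt M:|(\gamma-1)^kv|=O(\beta_m^k)\}
\]
satisfy the first assertion. This description also gives $G_K$-stability, since $G_K$ normalises $\Gamma$ and $\gamma^c-1\in(\gamma-1)\bZ_p[\![\gamma-1]\!]$ for $c\in\bZ_p$.

Morphisms and tensor products preserve locally analytic vectors. By finite generation they respect the $M_m$ for large $m$. The remaining compatibilities hold after tensoring with $\wt A$, and so they hold over its direct summand $A_m$.
\end{proof}

\subsection{Removing the pole}
The operator $\partial=t^{-1}\nabla$ is a connection on $M_m[1/t]$ over the derivation $U\,d/dU$ of $A_m$.

\begin{defi}
Put $N_m=\{v\in M_m:\partial^hv\in M_m\text{ for all }h\geq0\}$. We call $\bL$ \emph{regular} if $t^aM_m\subseteq N_m$ for some $a$.
\end{defi}

Since $M_{m+1}=\bigoplus_{0\leq i<p}U_{m+1}^iM_m$ and $\partial(U^cv)=U^c(\partial+c)v$, we have $N_{m+1}=A_{m+1}\otimes N_m$. So regularity does not depend on $m$.

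\begin{prop}\label{prop:regular}
\leavevmode
\begin{enumerate}
\item Regular local systems are closed under tensor products, subquotients and extensions.
\item If $\bL$ is regular, then $N_m$ is a finite projective $A_m$-module.
\item Arithmetic local systems on $X$ are regular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Regularity says that the operators $\partial^h$ have poles of bounded order along $t=0$. For tensor products, use the Leibniz rule. For a short exact sequence, split the sequence of modules $M_m$, so that $\partial=\left(\begin{smallmatrix}\partial'&\alpha\\0&\partial''\end{smallmatrix}\right)$ where $\alpha$ has at most a simple pole. The entries of $\partial^h$ are $(\partial')^h$, $(\partial'')^h$ and $\sum_i(\partial')^i\alpha(\partial'')^{h-1-i}$. So the middle term is regular if and only if the outer ones are.

(2) Let $N^{(h)}$ be the set of $v$ with $\partial^iv\in M_m$ for $0\leq i\leq h$. It is an $A_m$-module containing $t^hM_m$. By the Leibniz rule, $\partial^{h+1}$ induces an $A_m$-linear injection
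\begin{equation}\label{eq:graded}
N^{(h)}/N^{(h+1)}\hookrightarrow t^{-1}M_m/M_m.
\end{equation}
So this quotient is a finite free module over the principal ideal domain $R=A_m/t=C\langle U_m^{\pm1}\rangle$. By Schanuel's lemma and induction, each $N^{(h)}$ is finite projective. Moreover $M_m/N^{(h)}$ injects into its localisation $Q_h$ at the prime ideal $(t)$. If $\bL$ is regular, the lengths of the $Q_h$ are bounded, so $N^{(h)}=N_m$ for large $h$.

(3) By (1), after enlarging $K$ we may assume that $\bL$ is defined over $K$. The action of $G_K$ on $M_m$ commutes with $\partial$, because it scales both $\nabla$ and $t$ by the cyclotomic character. Put $\cH=\Frac(R)\otimes_{A_m}M_m$. We work in the category of finite length $(A_m)_{(t)}$-modules with a semilinear $G_K$-action. By \eqref{eq:graded}, every simple constituent of $Q_h$ occurs in the Tate twist $\cH(-1)$.

Suppose that $\bL$ is not regular. Then for each $a\geq0$ there is an $h$ with $t^aQ_h\neq0$. As $t$ is nilpotent on $Q_h$, the module $t^aQ_h/t^{a+1}Q_h$ is a non-zero quotient of $\cH(a)$. So $S(a+1)\cong S'$ for some simple constituents $S,S'$ of $\cH$. One pair $(S,S')$ occurs for two values of $a$, whence $S\cong S(b)$ with $b\neq0$. Taking determinants gives an $f\in\Frac(R)^\times$ on which $G_K$ acts by a non-zero power of the cyclotomic character. Evaluate $f$ at a point $U_m=c\in\cO_K^\times$ which is neither a zero nor a pole. This contradicts Tate's theorem that $C(i)^{G_K}=0$ for $i\neq0$ \cite{tate}.
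\end{proof}

For regular $\bL$, the module $\wt A\otimes N_m$ lies between $t^a\wt M$ and $\wt M$, and does not depend on $m$. It inherits a continuous action of $\Gamma$. It also inherits a gluing, as $t$ is invertible at the ends of $I$. So it defines a bundle $\cF$ over $X$, which agrees with $\cO\otimes\bL$ away from $t=0$.

\section{$\bQ_p$-local systems on discs}

\subsection{Perfectoid discs}
Let $C'$ be $C$ or $\Omega$. Let $x\in X(C')$, choose a lift $x^\flat\in C'^\flat$, and let $s\in(0,1)\cap p^\bQ$. Put
\[
\wt D=\{|T^\flat-x^\flat|\leq s\}\subset\wt X_{C'},\qquad\Gamma_s=\{\gamma:|\epsilon_\gamma-1|\leq s\},\qquad s_m=s^{1/p^m}.
\]
For large $m$, $\wt D$ is the preimage of the disc $|T^{1/p^m}-x^{1/p^m}|\leq s_m$. So it is a $\Gamma_s$-torsor over the closed disc $D(x,s)\subset X_{C'}$ with centre $x$ and radius
\[
\psi(s)=\max_{i\geq0}p^{-i}s^{1/p^i}.
\]
The function $\psi$ is an increasing bijection of $(0,1)\cap p^\bQ$. Put $Z_m=U_m/[x^\flat]^{1/p^m}-1\in\bB(\wt D)$. By \eqref{eq:teich}, we have $|Z_m|\leq s_m$ if $s_m>\rho_0$, and $|Z_m|\to0$ if $m$ is fixed and $s\to0$. Both estimates are uniform in $x$.

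We shall restrict functions to the fibre over a point $y\colon\bB(C')\to E$ of one of two kinds. Either $y=\theta$ and $E=C'$, or $y=y_\rho$ for an endpoint $\rho$ of $I$. In the second case $E$ is a completed algebraic closure of $\Frac\bB(C')$ for the multiplicative norm $|\cdot|_\rho$, and $y(t)\neq0$. For $s_m>\rho_0$ let
\[
\cA_m=E\langle Z_m/s_m\rangle,\qquad\text{with }\cA_m\subset\cA_{m+1}\text{ given by }1+Z_m=(1+Z_{m+1})^p.
\]
The group $\Gamma_s$ acts on $\cA_m$ by $\gamma(1+Z_m)=q_{\gamma,m}(1+Z_m)$. This action is locally analytic, with $\nabla=y(t)\partial$ and $\partial=p^{-m}(1+Z_m)\,d/dZ_m$.

The completion $\wt\cA$ of $\bigcup_m\cA_m$ is the ring of the corresponding perfectoid disc over $E$. It is the untilt over $E$ of $E^\flat\widehat\otimes_{C'^\flat}\cO(\wt D)^\flat$, and so is the ring of the fibre of $\Spa\bB(\wt D)$ over $y$. Thus there is a $\Gamma_s$-equivariant restriction map $\bB(\wt D)\to\wt\cA$. For $y=\theta$ it is reduction modulo $t$. For $y=y_\rho$ it is an isometry for $|\cdot|_\rho$: it is contractive, and the multiplicative norm $|\cdot|_\rho$ on $\bB(\wt D)$ is itself a point above $y_\rho$.

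\begin{lem}\label{lem:traces}
There are $\Gamma_s$-equivariant continuous $\cA_m$-linear projections $R_m\colon\wt\cA\to\cA_m$. If $P$ is a finite free $\cA_{m_0}$-module with a continuous semilinear action of $\Gamma_s$, then every locally analytic vector of $\wt\cA\otimes P$ lies in $\cA_m\otimes P$ for some $m$.
\end{lem}
\begin{proof}
We have $Z_m\equiv Z_{m+1}^p$ modulo $p$, and $|p|<s_m$ in $E$. So the $Z_{m+1}^i$ with $0\leq i<p$ form an orthogonal basis of $\cA_{m+1}$ over $\cA_m$. The projection of $\cA_{m+1}=\bigoplus_{0\leq i<p}U_{m+1}^i\cA_m$ onto $\cA_m$ sends $Z_{m+1}^i$ to $(-1)^i$, so its norm is at most $s_{m+1}/s_m$. Composing these projections gives $R_m$. It has norm at most $1/s_m$, and so $R_mf\to f$ for all $f$.

Choose $\gamma\in\Gamma_s\setminus\{1\}$ such that $b=|\epsilon_\gamma-1|<s^2$, and such that the matrix $W$ of $\gamma$ on a basis of $P$ has $|W-1|\leq\rho_0$. For large $m$ we have $|q_{\gamma,m}-1|=b^{1/p^m}$. So on $\cA_m\otimes P$ the operator $\gamma-1$ has norm at most $(b/s)^{1/p^m}$, which is less than $b^{1/p^{m+1}}$. For $0<i<p$ and $w\in\cA_m\otimes P$ we have
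\[
(\gamma-1)(U_{m+1}^iw)=U_{m+1}^i\bigl((q_{\gamma,m+1}^i-1)\gamma w+(\gamma-1)w\bigr).
\]
Hence $\gamma-1$ multiplies norms on $U_{m+1}^i(\cA_m\otimes P)$ by exactly $b^{1/p^{m+1}}$.

If $|(\gamma-1)^kv|=O(c^k)$ with $c<1$, then the same holds for the components of $R_{m+1}v-R_mv$ in these summands. They must vanish once $b^{1/p^{m+1}}>c$. So $v=R_mv$ for large $m$.
\end{proof}

\begin{cor}\label{cor:functions}
\leavevmode
\begin{enumerate}
\item If $J$ is $I$ or one of its endpoints, then $\bB_J(\wt D)^{\Gamma_s}=\bB_J(C')$. In particular $\rH^0(D,\bB_e)=\sB_e$ for a closed disc $D$ over $C$.
\item If $f\in\bB(\wt D)$ is locally analytic, then $\nabla^hf\in t^h\bB(\wt D)$ for all $h$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $f$ be invariant. After subtracting its value at $x^\flat$, we may assume that this value is $0$. For an endpoint $\rho$ of $J$, the restriction of $f$ to the fibre over $y_\rho$ lies in some $\cA_m$. It is killed by $\partial$ and vanishes at $Z_m=0$, so it is zero. Thus $|f|_\rho=0$ at each endpoint, and $f=0$.

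(2) Take $y=\theta$. The reduction of $f$ modulo $t$ lies in some $\cA_m$, where $\nabla=0$. So $\nabla f=tf'$. Since multiplication by $t$ is an equivariant closed embedding, $f'$ is locally analytic, and we may repeat the argument.
\end{proof}

\begin{prop}\label{prop:converse}
A local system on $X$ which is $e$-constant on some disc is regular.
\end{prop}
\begin{proof}
By hypothesis, $\bB(\wt D)[1/t]\otimes M_m$ has a $\Gamma_s$-invariant basis $(e_i)$ for some $x\in X(C)$ and some $s$. Let $(e_i^*)$ be the dual basis, and choose $a$ such that the $t^ae_i$ and $t^ae_i^*$ have no poles. For $v\in M_m$ we have
\[
t^{2a}v=\sum_i\langle t^ae_i^*,v\rangle\,t^ae_i,
\]
and the coefficients are locally analytic. By Corollary \ref{cor:functions}(2), $t^{2a}\nabla^hv$ is divisible by $t^h$ in $\bB(\wt D)\otimes M_m$. The map $A_m/t\to\cO(\wt D)$ is injective, so it is divisible by $t^h$ in $M_m$. Hence $t^{2a}M_m\subseteq N_m$.
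\end{proof}

\begin{ex}\label{ex:irregular}
Let $\bL$ be given by the character $\Gamma\to\bZ_p^\times$ with $\gamma_0\mapsto1+p$. Then $M_m$ has a basis vector $v$ with $\partial v=\pm t^{-1}\log(1+p)\,v$. So $\bL$ is not regular, and it is $e$-constant on no disc.
\end{ex}

\subsection{Parallel transport}
Let $\bL$ be regular. On $N_m$ and its dual put $\vartheta=p^m\partial$. This is a connection over $U_m\,d/dU_m=(1+Z_m)\,d/dZ_m$. Call $s$ \emph{good} if there are $m$ and $\eta\in(0,1)$ such that:
\begin{itemize}
\item[(T1)] $\bigl|\binom\vartheta kv\bigr|\,\eta^k\to0$ as $k\to\infty$, for all $v\in N_m$ and all $v\in N_m^\vee$;
\item[(T2)] $|Z_m|\leq\eta$ in $\bB(\wt D)$, for all $C'$ and $x$;
\item[(T3)] $\gamma v=\sum_k(q_{\gamma,m}-1)^k\binom\vartheta kv$ for all $\gamma\in\Gamma_s$ and $v\in N_m$.
\end{itemize}
Since $q_{\gamma,m}-1$ is the value of $Z_m$ at a point of $\wt D$, (T1) and (T2) make the series in (T3) converge. By the Leibniz rule, (T1) and (T3) can be checked on generators.

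\begin{lem}\label{lem:taylor}
All sufficiently small $s$ are good. If $s$ is good, then $\cF$ is constant on $D(x,s)$ for every $x\in X(C')$, and $\bL$ is $e$-constant on $D(x,s)$ for every $x\in X(C)$.
\end{lem}
\begin{proof}
Fix $m$. The operator $\vartheta$ is bounded and $|1/k!|$ grows at most exponentially, so (T1) holds for small $\eta$. Then (T2) holds for small $s$. For $\gamma=\gamma_0^c$ with $c$ close to $0$ we have $q_{\gamma,m}=\exp(ct/p^m)$. So on a finite set of generators, both sides of (T3) equal $\exp(c\nabla)v$. This proves the first assertion.

Now let $s$ be good. Put $B'=\bB(C')$, and let $N_x=B'\otimes_{A_m}N_m$ be the fibre at $x^\flat$. By (T1), the formula
\[
\Phi(v)=\sum_k\Bigl(\binom\vartheta kv\Bigr)(x^\flat)\,Z_m^k
\]
defines a $B'\langle Z_m/\eta\rangle$-linear map
\[
\Phi\colon B'\langle Z_m/\eta\rangle\otimes_{A_m}N_m\to B'\langle Z_m/\eta\rangle\otimes_{B'}N_x.
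\]
It commutes with $\vartheta$, which acts trivially on $N_x$. It is an isomorphism, with inverse the transpose of the same map for $N_m^\vee$. The action of $\Gamma_s$ on $B'\langle Z_m/\eta\rangle$ is also given by the series in (T3), so $\Phi$ is $\Gamma_s$-equivariant. By (T2) we may extend scalars to $\bB(\wt D)$.

It remains to compare the gluing of $\cF$ with that of its fibre at $x$. They differ by a $\Gamma_s$-invariant automorphism of $\bB_J(\wt D)\otimes N_x$, where $J$ is an endpoint of $I$. This automorphism is the identity at $x^\flat$, so it is the identity by Corollary \ref{cor:functions}(1). Hence on $D(x,s)$ the bundle $\cF$ is the pullback of its fibre at $x$. Inverting $t$ gives $\bB_e\otimes\bL\cong\bB_e\otimes\bL_x$.
\end{proof}

\subsection{The radius of constancy}
Now take $C'=\Omega$, $x=\tau$ and $y=y_\rho$. We write $\cA_m(s)$ and $\wt\cA(s)$ to show the dependence on $s$.

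\begin{defi}
Let $0<r\leq1$. A local system $\bL$ on $X$ is \emph{generically $r$-trivial} if, for both endpoints $\rho$ of $I$ and all $s$ with $\psi(s)<r$, the module $\cA_m(s)\otimes_{A_m}M_m$ has a $\Gamma_s$-invariant basis for $m\gg0$.
\end{defi}

Such a basis is horizontal, because $\nabla=y(t)\partial$ and $y(t)\neq0$.

\begin{lem}\label{lem:unipotent}
\leavevmode
\begin{enumerate}
\item Suppose that, for all $\rho$ and $s$ as above, $\wt\cA(s)\otimes\wt M$ has a basis on which $\Gamma_s$ acts by upper unitriangular matrices. Then $\bL$ is generically $r$-trivial.
\item Generically $r$-trivial local systems are closed under tensor products, subquotients and extensions.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $s$, choose $s'>s$ with $\psi(s')<r$. The module $P=\cA_m(s')\otimes M_m$ is free, since $\cA_m(s')$ is a principal ideal domain. The first vector of the given basis for $s'$ is invariant. By Lemma \ref{lem:traces} it lies in $P$ after increasing $m$. Its coordinates generate the unit ideal of $\wt\cA(s')$, and applying $R_m$ shows that they generate the unit ideal of $\cA_m(s')$. So the quotient of $P$ by this vector is free, and we may repeat the argument with it. For large $m$ we obtain a basis of $P$ on which $\Gamma_{s'}$ acts by unitriangular matrices.

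In this basis the matrix of $\partial$ is strictly upper triangular. Successive integration gives a horizontal basis over $\cA_m(s)$, which differs from the previous basis by a unitriangular matrix. The group $\Gamma_s$ acts on the $E$-span of this basis by unipotent matrices. The action is locally analytic with derivative zero, so it factors through a finite quotient. It is therefore trivial.

(2) Tensor products are clear, and extensions follow from (1). A free $\cA_m(s)$-module with connection has a space of horizontal sections of dimension at most its rank, and equality means that it has a horizontal basis. So if the middle term of a short exact sequence has a horizontal basis, then so do the outer terms, and the horizontal sections form a short exact sequence. If $\Gamma_s$ acts trivially on the middle one of these spaces, it acts trivially on the other two.
\end{proof}

\begin{prop}\label{prop:slopes}
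A regular local system of rank $\leq n$ is generically $r_p(n)$-trivial.
\end{prop}
\begin{proof}
The space $\Spa F$ has one point, so the restriction of $\cF$ to it has a Harder--Narasimhan filtration. Each graded piece is the twist of some $\cO(\lambda)^a$ by a continuous homomorphism $G_F\to\GL_a(D_\lambda)$. Let $h$ be the rank of $\cO(\lambda)$. The unramified extension $\Lambda/\bQ_p$ of degree $h$ splits $D_\lambda$, so
\[
\GL_a(D_\lambda)\subseteq\GL_{ah}(\Lambda),\qquad ah\leq n.
\]
Let $\bV$ be the resulting local system on $\Delta$.

By Lemma \ref{lem:taylor}, $\cF$ is constant on some disc about $\tau$. By uniqueness of the filtration, so are its graded pieces. Hence $\bV$ is trivial on that disc. By Proposition \ref{prop:generic}, it is trivial on $D(\tau,s)$ whenever $\psi(s)<r_p(n)$.

On such a disc, $\cF$ is therefore an iterated extension of constant bundles. The $\bB$-module underlying $\cO(\lambda)$ is free, so $\bB(\wt D)\otimes N_m$ has a basis on which $\Gamma_s$ acts by unitriangular matrices. Since $t$ is invertible in $\wt\cA(s)$, Lemma \ref{lem:unipotent}(1) applies.
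\end{proof}

\begin{prop}\label{prop:transfer}
If $\bL$ is regular and generically $r$-trivial, then it is $e$-constant on every closed disc in $X$ of radius $<r$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:taylor} it suffices to show that $s$ is good if $\psi(s)<r$. Take $m$ large and $\eta=s_m$, so that (T2) holds.

Evaluation at $\tau^\flat$ is an isometry $\cO(\wt X)\to\Omega$, and so is its tilt. Hence for each endpoint $\rho$, the composite $A_m\to\bB(\Omega)\to E$ is an isometry for $|\cdot|_\rho$. This composite is also the map $A_m\to\cA_m(s)$ followed by $Z_m\mapsto0$.

Let $(e_i)$ be an invariant basis of $\cA_m(s)\otimes N_m=\cA_m(s)\otimes M_m$. For $v\in N_m$ write $v=\sum_{i,k}c_{ik}Z_m^ke_i$, where $c_{ik}\in E$ and $|c_{ik}|s_m^k\to0$. Since the $e_i$ are horizontal and invariant, evaluation at $Z_m=0$ gives
\[
\Bigl(\binom\vartheta kv\Bigr)(0)=\sum_ic_{ik}e_i(0),\qquad(\gamma v)(0)=\sum_{i,k}c_{ik}(q_{\gamma,m}-1)^ke_i(0)\quad(\gamma\in\Gamma_s).
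\]
By the isometry, the first formula gives $\bigl|\binom\vartheta kv\bigr|_\rho\,s_m^k\to0$ for both $\rho$. The dual basis gives the same for $N_m^\vee$, which proves (T1). The second formula says that the two sides of (T3) agree at $Z_m=0$. By the isometry again, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc} for $\ell=p$]
We use the rescaling of \S\ref{ss:notation}, which is defined over a finite extension of $K$.

(1) An arithmetic local system is regular on $X$ by Proposition \ref{prop:regular}(3). It is then $e$-constant on small discs by Lemma \ref{lem:taylor}.

(2) Suppose that $\bL$ is $e$-constant on the closed subdisc $D_1$, and let $D_2$ be a closed subdisc of radius $<r_p(n)$. Rescale so that both lie in $X$ and $D_2$ still has radius $<r_p(n)$. Then $\bL$ is regular on $X$ by Proposition \ref{prop:converse}. It is $e$-constant on $D_2$ by Propositions \ref{prop:slopes} and \ref{prop:transfer}.

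(3) Let $D_1$ be a closed subdisc, and rescale so that it is a disc of radius $<1$ in $X$. Suppose that $\bL$ is $e$-constant on $D^\circ$. Then it is regular on $X$ by Proposition \ref{prop:converse}. As $X$ lies in a closed subdisc of $D^\circ$, the module $\wt M[1/t]$ has a $\Gamma$-invariant basis. So $\bL$ is generically $1$-trivial by Lemma \ref{lem:unipotent}(1). Both properties pass to tensor products, subquotients and extensions, by Proposition \ref{prop:regular}(1) and Lemma \ref{lem:unipotent}(2). Together they imply $e$-constancy on $D_1$, by Proposition \ref{prop:transfer}.
\end{proof}

\section{Local constancy of the pro-algebraic Kummer map}

We now deduce Theorem \ref{thm:main}, starting with the statement about polydiscs.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Assume $x\neq y$, and choose $c\in K$ with $|c|=|x-y|$. The map $z\mapsto x+z(y-x)/c$ sends the open unit disc into the polydisc, with $0\mapsto x$ and $c\mapsto y$. Pull back local systems along its composite with $f$.

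By Theorem \ref{thm:disc}(1) and (2), the generators of $\cT_n$ become $e$-constant on $\{|z|<r_\ell(n)\}$. This disc is isomorphic over $C$ to $D^\circ$. So by Theorem \ref{thm:disc}(3), every $\bL\in\cT_n$ is $e$-constant on it, and in particular on $D=\{|z|\leq|c|\}$. We have $\rH^0(D_C,\cR_\ell)=\sR_\ell$, by Corollary \ref{cor:functions}(1) when $\ell=p$. Thus evaluation at $0$ and $c$ gives isomorphisms
\[
\sR_\ell\otimes\bL_{f(x)}\xleftarrow{\ \sim\ }\rH^0(D_C,\cR_\ell\otimes\bL)\xrightarrow{\ \sim\ }\sR_\ell\otimes\bL_{f(y)}.
\]
They are natural in $\bL$ and compatible with tensor products, so they define a point of $\Pi_n(f(x),f(y))(\sR_\ell)$. The disc $D$, its map to $Y^\an$ and the points $0$ and $c$ are defined over $K$, and the construction involves no other choice. So this point is fixed by $G_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
There is a proper morphism $\pi\colon Y'\to Y$ with the following properties: $Y'$ is smooth; $Y'(L)\to Y(L)$ is surjective for all $L$; and $\pi^{-1}(x)$ is, as a set, a finite union of smooth closed subvarieties. To construct it, use Hironaka's theorem to resolve each irreducible component of $Y$, so that the preimage of $x$ is either everything or a strict normal crossings divisor. The result is an isomorphism over a dense open subset of $Y_{\mathrm{red}}$. Then repeat with the complement of that subset, and take the disjoint union.

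Let $Z$ be one of these smooth subvarieties. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{kiehl}, $Z^\an$ is covered by open subspaces of $(Y')^\an$ of the form $Z_0\times P$, where $P$ is a closed unit polydisc and $Z^\an$ corresponds to $Z_0\times\{0\}$. Shrink each $P$ to a radius less than $r_\ell(n)$, and let $W$ be the union of the resulting open sets over all $Z$. As $\pi^\an$ is a closed map, there is an open neighbourhood $V$ of $x$ whose preimage lies in $W$.

Any $y\in V(L)$ lifts to an $L$-point $(z,b)$ of some $Z_0\times P$ with $|b|<r_\ell(n)$, and $\pi(z,0)=x$. Applying part (2) over $L$ to the open unit polydisc in $\{z\}\times P$ gives $j_{\ell,n}(y)=j_{\ell,n}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By the definition of $\kappa$, the group $\mu_{p^\kappa}(K)$ has a faithful $n$-dimensional representation over $\bQ_\ell$. Through the Kummer covering of $\bG_m$, this gives a local system in $\cT_n$. So $\Pi_n(1,y)$ maps $G_K$-equivariantly to the constant $\bQ_\ell$-scheme on the set of $p^\kappa$-th roots of $y$. Since $\sR_\ell$ is a domain, $j_{\ell,n}(y)=j_{\ell,n}(1)$ forces $y\in K^{\times p^\kappa}$.

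The unramified extension of $K$ of degree $p$ has the form $K((1+w)^{1/p})$ with $v(w)=p/(p-1)$. Put $y=(1+w)^{p^{\kappa-1}}$, so that $v(y-1)=\kappa+1/(p-1)$. If $y$ were a $p^\kappa$-th power, then $1+w$ would lie in $\mu_{p^{\kappa-1}}K^{\times p}=K^{\times p}$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruence}]
The residue class containing $x$ and $y$ is an open unit polydisc over $K$, in which $|x-y|\leq|c|$. Apply Theorem \ref{thm:main}(2) to the component of the generic fibre containing it. The resulting $G_K$-fixed path, evaluated on $\bL$, is the required isomorphism. For the last assertion, note that $r_p(n)=1$ when $p>n+1$, and that
\[
\mathsf D_{\mathrm{pst}}(\bL_{\bar y})=\varinjlim_L\bigl(\sB_{\mathrm{st}}\otimes_{\sB_e}(\sB_e\otimes\bL_{\bar y})\bigr)^{G_L}
\]
depends only on $\sB_e\otimes\bL_{\bar y}$.
\end{proof}

\end{document}
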